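\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oH}{\overline{\mathcal H}}
\newcommand{\oP}{\overline{\Phi}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BB}{\overline{\mathcal M}^{\rm BB}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wt}{\widetilde}
\newcommand{\ta}{\widetilde\alpha}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
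\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title[Indeterminacy of period map for complete intersections]{Indeterminacy of period map for complete intersections and hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For hypersurfaces in projective space, Park determined where the period map to the Baily--Borel compactification of the period image is regular. We solve this problem for complete intersections of arbitrary degrees $\ge 2$ in an arbitrary smooth projective variety. Unless the period map is constant, it is regular exactly at the complete intersections with $\lfloor\frac{w-1}{2}\rfloor$-Du Bois singularities, where $w$ is their dimension. We list these singularities and the constant cases. For hyperplane sections the analogous statement is false. We prove instead that, in every very ample linear system, regularity at a member is equivalent to an equality of Hodge numbers. When the ambient variety has even dimension, the indeterminacy locus is the cuspidal locus of the dual variety.
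\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a smooth projective variety with a very ample line bundle $A$. Fix integers $2\le d_1\le\dots\le d_r$, where $r\ge 1$ and $w:=\dim S-r\ge 1$. A nonzero element $\sigma$ of
$$
V:=\bigoplus_{i=1}^r H^0(S,A^{d_i})
$$
has a zero scheme $Z_\sigma\subset S$, which for general $\sigma$ is a smooth complete intersection of dimension $w$. The Hodge structures $H^w_{\rm prim}(Z_\sigma,\Z)$ define a period map $\Phi:|V|\dashrightarrow\Gamma\backslash\D$ on the projective space $|V|$ of lines in $V$. The closure $\M$ of its image is quasi-projective \cite{BBT23}, and Bakker, Filipazzi, Mauri, and Tsimerman \cite{BFMT25} constructed a Baily--Borel compactification $\BB$ of $\M$. We ask at which points the rational map
$$
\oP:|V|\dashrightarrow\BB
$$
is regular.

This question was first studied for locally symmetric period spaces, one moduli problem at a time. See \cite{Sha80} for K3 surfaces of degree two, \cite{Loo09, Laz10} for cubic fourfolds, and \cite{LO19, ADL23} for quartic surfaces. The GIT models of complete intersection K3 surfaces are studied in \cite{LT13}.

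Park \cite[Theorem 1.1]{Par26} recently answered the question for all hypersurfaces of degree $d\ge 3$ in $\P^n$ other than cubic surfaces. The period map is regular exactly at the nodal hypersurfaces when $n$ is even, and at those whose singularities are suspensions of semi-log canonical surface singularities when $n$ is odd. Kim and Tenie \cite{KT26} have since studied the extended map along the nodal locus. Park treats isolated singularities by computing Griffiths heights of pencils, and reduces to that case by explicit deformations of polynomials. The reduction is specific to hypersurfaces in $\P^n$. We use a different method, which applies to every ambient variety and every codimension.

\begin{thm}\label{thm:main}
The period map $\oP$ is constant exactly in the following cases:
\begin{enumerate}[(a)]
\item $(S,A)=(\P^{w+r},\O(1))$, and the general $Z_\sigma$ is a quadric, a cubic surface, or an even-dimensional intersection of two quadrics;
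\item $w$ is even, $r=1$, $d_1=2$, and $(S,A)$ is a quadric or a scroll over a curve.
\end{enumerate}
In every other case, $\oP$ is regular at $[\sigma]$ if and only if $Z_\sigma$ has pure dimension $w$ and each of its singular points is
\begin{enumerate}[(1)]
\item a node, if $w$ is odd;
\item a suspension of a semi-log canonical surface singularity or a singularity of pencil type, if $w$ is even.
\end{enumerate}
\end{thm}

A \emph{node} is an ordinary double point. A \emph{suspension} of a surface germ $\{f=0\}\subset(\C^3,0)$ is obtained by adding to $f$ a sum of squares of new variables. We say that a singularity is \emph{of pencil type} if it is isomorphic to
$$
\{q_1+\text{higher order terms}=q_2+\text{higher order terms}=0\}\subset(\C^{w+2},0),
$$
where $q_1,q_2$ are quadratic forms such that the binary form $\det(y_1q_1+y_2q_2)$ is nonzero and has no root of multiplicity $\ge 3$. These are not hypersurface singularities, so they first appear when $r\ge2$. The lists (1) and (2) consist precisely of the $\lfloor\frac{w-1}{2}\rfloor$-Du Bois local complete intersection singularities of dimension $w$; see Section \ref{sec:main}.

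For $r=1$ and $d\ge3$, the first corollary below recovers \cite[Theorem 1.1]{Par26}, with a proof that needs no separate treatment of quartic surfaces or cubic fourfolds. The second extends the first assertion of \cite[Corollary 1.3]{Par26}.

\begin{cor}\label{cor:GIT}
Let $(S,A)=(\P^{w+r},\O(1))$ and $d_1=\dots=d_r=d$, and exclude case (a). Every complete intersection with the singularities of Theorem \ref{thm:main} is GIT semistable in the Grassmannian $\mathrm{Grass}(r,H^0(\O(d)))$. The period map
$$
\mathrm{Grass}(r,H^0(\O(d)))/\!/SL(w+r+1)\dashrightarrow\BB
$$
is regular at the class of a semistable point if and only if that point is such a complete intersection.
\end{cor}

\begin{cor}\label{cor:interior}
Exclude cases (a) and (b). Then $\oP$ is regular at $[\sigma]$ with value in $\M$ if and only if $Z_\sigma$ has pure dimension $w$ and is smooth (for $w$ odd) or has at worst ADE singularities (for $w$ even).
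\end{cor}

It is natural to expect the same dichotomy in degree $1$, that is, for an arbitrary very ample linear system. This fails in every ambient dimension $\ge 3$ (Example \ref{ex:blowup}). The next theorem is the statement that holds without exception, and Theorem \ref{thm:main} is deduced from it. We write $\ta_x(X)$ for the minimal exponent of a divisor $X$ at $x$, and $\ta(X)$ for its minimum over $x\in X$.

\begin{thm}\label{thm:general}
Let $Y$ be a smooth projective variety of dimension $n\ge 2$, let $V\subset H^0(Y,L)$ define a closed embedding, and set $k:=\lfloor\frac n2\rfloor$. Let $X\in|V|$ be any member, and let $X_t$ be a smooth one. The period map $\oP:|V|\dashrightarrow\BB$ of $H^{n-1}_{\rm prim}(X_t,\Z)$ is regular at $[X]$ if and only if
\begin{equation}\label{eqn:hodge}
\dim\gr_F^pH^{n-1}(X,\C)=h^{p,n-1-p}(X_t)\quad\text{for all }p<k.
\end{equation}
This condition holds if $\ta(X)\ge k$. Conversely, it implies $\ta_x(X)\ge k$ whenever $x$ is an isolated singular point of $X$ or lies outside the base locus of $|K_Y+kL|$.
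\end{thm}

The implication from $\ta(X)\ge k$ to \eqref{eqn:hodge} is due to Friedman and Laza \cite{FL24}, and the implication from $\ta(X)\ge k$ to regularity is \cite[Theorem 3.1]{Par26}. When $K_Y+kL$ is globally generated, Theorem \ref{thm:general} gives the converse of both. In even dimension the indeterminacy locus also has a description in terms of projective duality.

\begin{thm}\label{thm:even}
Keep the setting of Theorem \ref{thm:general}.
\begin{enumerate}[(1)]
\item If $n$ is even, the indeterminacy locus of $\oP$ is the \emph{cuspidal locus}, namely the closure of the set of members having an isolated singular point that is not a node. It is empty or of pure codimension $2$ in $|V|$.
\item If $n$ is even or $n=3$, and $K_Y+kL$ is nef, then $\oP$ is regular at $[X]$ if and only if $\ta(X)\ge k$.
\end{enumerate}
\end{thm}

We do not know whether (2) holds for odd $n\ge 5$ when $K_Y+kL$ is nef but has base points.

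The proof of Theorem \ref{thm:general} has two main steps. First, if $\oP$ is regular at $[X]$, the local monodromy group preserves an isotropic complement to the limiting $F^k$. The invariance of such a subspace along a fiber of the extended period map is an idea of Green, Griffiths, and Robles \cite{GGR20}. We observe that Picard--Lefschetz transformations must fix this subspace pointwise, which gives \eqref{eqn:hodge}.

Second, a section $\omega$ of $K_Y+kL$ defines a measure on the affine cone over $Y$. Its Fourier transform is the Hermitian self-intersection of the residue of $\omega/P^k$, as a function of $P\in V$. Condition \eqref{eqn:hodge} makes this function grow at most logarithmically. This bounds the local oscillatory integrals of an equation of $X$, and a theorem of Davis, L\H{o}rincz, and Yang \cite{DLY24} converts the bound into $\ta_x(X)\ge k$. The dimension of the singular locus plays no role. The study of hyperplane sections by Fourier and Radon transforms goes back to Brylinski \cite{Bry86} (see also \cite{Sch12}), and the use of Mellin transforms of Hermitian fiber integrals to Barlet \cite{Bar82}.

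We work over $\C$, and smooth varieties are connected. Cohomology of a scheme means cohomology of its reduction.

\section{Preliminaries}

\subsection{Griffiths bundle and limiting mixed Hodge structures}\label{sec:LMHS}

Let $T$ be a smooth projective variety and $D\subset T$ a simple normal crossing divisor. Let $\HH$ be an effective polarizable variation of $\Z$-Hodge structures on $T\sm D$ with unipotent local monodromy, and let $(\oH,F)$ be its canonical extension. The \emph{Griffiths bundle} is
$$
\G_T:=\bigotimes_{p\ge 1}\det F^p\oH.
$$
Since $\det\oH$ is torsion, the numerical class of $\G_T$ is unchanged by isogenies, Tate twists, and the addition of constant summands. We use the following standard facts; see \cite[Proposition 7.15]{Gri70} and \cite{Sch73, CK82, CKS86, Kas85}.

\begin{enumerate}[label=(H\arabic*)]
\item On a curve not contained in $D$, the bundle $\G_T$ has nonnegative degree. The degree is zero only if the Hodge filtration is flat along the curve.

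\item Let $z$ be coordinates on a polydisk centered at $e\in D$, with $D=\{z_1\cdots z_l=0\}$. Let $N_1,\dots,N_l$ be the monodromy logarithms, acting on the space of multivalued flat sections. Then
$$
\psi(z):=\exp\Big(-\sum_{j=1}^l\frac{\log z_j}{2\pi i}N_j\Big)F(z)
$$
extends holomorphically to the polydisk. The filtrations $\psi(0)$ and $W(\sum N_j)$ define a mixed Hodge structure $H_e$, on which each $N_j$ has type $(-1,-1)$. A change of coordinates moves $\psi(0)$ by some $\exp(\sum c_jN_j)$.

\item Let $D_1$ be a component of $D$, locally $\{z_1=0\}$, and let $D_1^\circ$ be the complement in $D_1$ of the other components. On the part of $D_1^\circ$ in the polydisk, the limiting mixed Hodge structures form an admissible variation. Its weight filtration is $W=W(N_1)$, and its Hodge filtration is $\exp(\sum_{j\ge2}\frac{\log z_j}{2\pi i}N_j)\psi(z)$. The filtration $W(\sum N_j)$ is the weight filtration of $\sum N_j$ relative to $W$. The pieces $\gr^W_a$ are polarizable variations on all of $D_1^\circ$, whose filtered canonical extensions are the graded pieces of $(\oH,F)|_{D_1}$.
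\end{enumerate}

\subsection{Linear systems and the Baily--Borel compactification}\label{sec:setup}

Let $Y$, $L$, $V$, $n$, $k$ be as in Theorem \ref{thm:general}. Put $B:=|V|$ and $N:=\dim B$, and let $\Delta\subset B$ be the locus of singular members. On $B\sm\Delta$ we have the variation $\HH$ with fibers $H^{n-1}(X_t,\Z)/\text{torsion}$, and the nondegenerate cup product $\langle\ ,\ \rangle$. Over $\Q$, it differs from its primitive part by a constant summand.

Fix $b=[X]\in\Delta$, a sufficiently small ball $B_b$ around $b$, and a base point $t_0\in B_b\sm\Delta$. Set $H:=H^{n-1}(X_{t_0},\C)$. The \emph{local monodromy group} $G_b$ is the image of $\pi_1(B_b\sm\Delta,t_0)$ in $GL(H)$. It is trivial unless $\Delta$ is a hypersurface. In that case a general point of $\Delta$ is a member with a single node \cite{Lam81}. Paths in $B_b\sm\Delta$ from $t_0$ to such points define the \emph{local vanishing cycles} $\delta\in H$. The group $G_b$ is generated by the Picard--Lefschetz transformations $v\mapsto v\pm\langle v,\delta\rangle\delta$.

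Take the Galois cover of $B\sm\Delta$ defined by the monodromy of $\HH/3\HH$, normalize $B$ in it, and resolve equivariantly. We get $\rho:T\to B$ with $T$ smooth and projective, such that $D:=\rho^{-1}(\Delta)$ is a simple normal crossing divisor and
$$
E:=\rho^{-1}(b)
$$
is a union of components of $D$. The local monodromies of $\rho^*\HH$ are quasi-unipotent and trivial modulo $3$, hence unipotent. For $e\in E$ we identify $H_e$ with $H$; this identification is well defined up to $G_b$.

By \cite[Theorems 1.1 and 1.2]{BFMT25}, the period map extends to a morphism $T\to\BB$, and $\G_T$ is the pullback of an ample $\Q$-line bundle.

\begin{lem}\label{lem:numerical}
The map $\oP$ is regular at $b$ if and only if $\G_T$ is numerically trivial on $E$.
\end{lem}

\begin{proof}
Numerical triviality means that $E$ has finite image in $\BB$. This image is the fiber over $b$ of the closure of the graph of $\oP$. Since $B$ is normal, the claim follows from Zariski's main theorem.
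\end{proof}

The same proof applies on any further cover. So the domain of definition of $\oP$ is also unchanged by isogenies, Tate twists, and constant summands.

\subsection{Minimal exponents}

The minimal exponent $\ta_x(f)$ of a nonzero holomorphic germ vanishing at $x$ is the negative of the largest root of $b_f(\lambda)/(\lambda+1)$, where $b_f$ is the Bernstein--Sato polynomial. It is $\infty$ at smooth points, and $\min\{\ta_x(f),1\}$ is the log canonical threshold. A hypersurface has rational singularities if and only if $\ta>1$ \cite{Sai93}, and $m$-Du Bois singularities if and only if $\ta\ge m+1$ \cite{JKSY22, MOPW23}.

The minimal exponent is additive for sums of functions in disjoint variables \cite{Sai94} and lower semicontinuous in families \cite[Theorem E]{MP20}. If $\{f=0\}$ is singular at $0$, and all monomials of $f$ have weight $\ge1$ for nonnegative weights $\rho_1,\dots,\rho_n$ of the variables, then
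\begin{equation}\label{eqn:weight}
\ta_0(f)\le\rho_1+\dots+\rho_n
\end{equation}
by \cite[Proposition 2.1]{CDM24}. We need two further results.

\begin{lem}[{\cite[Lemma 3.2]{Par26}}]\label{lem:park}
A singular hypersurface germ in $\C^n$ has $\ta\ge\frac n2$ if and only if it is a node. For $n\ge3$, it has $\ta\ge\frac{n-1}{2}$ if and only if it is a suspension of a semi-log canonical surface singularity.
\end{lem}

The case $n=2$ follows by adding a square. In the second statement the inequality is strict exactly when the surface singularity is rational, that is, of type ADE.

\begin{thm}[{\cite[Theorem 1.1]{DLY24}}]\label{thm:DLY}
Let $f$ be a nonzero holomorphic function on a sufficiently small neighborhood $\Omega$ of a singular point $x$ of the divisor $\{f=0\}$. For some $\varphi\in C_c^\infty(\Omega)$, the meromorphic continuation of
$$
\wt Z_f(\varphi;\lambda):=\frac{1}{\Gamma(\lambda+1)}\int_\Omega|f|^{2\lambda}\varphi\,d\mu
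$$
has a pole at $\lambda=-\ta_x(f)$. Here $d\mu$ is Lebesgue measure.
\end{thm}

\section{Cohomological criterion for extendability}

We keep the notation of Section \ref{sec:setup} and prove the first assertion of Theorem \ref{thm:general}.

\begin{thm}\label{thm:criterion}
The following are equivalent:
\begin{enumerate}[(1)]
\item $\oP$ is regular at $b$;
\item $X$ satisfies \eqref{eqn:hodge};
\item $H^{G_b}+F^kH_e=H$ for one, or equivalently every, $e\in E$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:specialization}
The specialization map $H^{n-1}(X,\C)\to H$ is injective, with image $H^{G_b}$. It is a morphism of mixed Hodge structures to the limit along any arc through $b$ not contained in $\Delta$, and in particular to every $H_e$ with $e\in E$.
\end{lem}

\begin{proof}
The last assertion is standard \cite{Sai90}. The universal member $f:\X\to B$ has smooth total space, so the image is $H^{G_b}$ by the local invariant cycle theorem \cite[6.2.9]{BBD82}.

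The morphism $g:(Y\times B)\sm\X\to B$ is affine. Hence $Rg_!\C[n+N]$ lies in perverse degrees $\ge0$ \cite[4.1.2]{BBD82}. It follows that $R^ig_!\C=0$ for $i<n$, and that $R^ng_!\C$ has no nonzero local section supported on $\Delta$. The exact sequence
$$
0\to H^{n-1}(Y,\C)\otimes\C_B\to R^{n-1}f_*\C\to R^ng_!\C
$$
shows that $R^{n-1}f_*\C$ has no such section either. This proves injectivity.
\end{proof}

Let $H_e=\bigoplus I^{p,q}$ be the Deligne splitting, and put
$$
U_e:=\bigoplus_{p<k}I^{p,q},\qquad\text{so that}\qquad H=U_e\oplus F^kH_e.
$$
From $\overline{I^{p,q}}\subset I^{q,p}\oplus\bigoplus_{p'<q,\,q'<p}I^{p',q'}$ we obtain
\begin{equation}\label{eqn:Ubar}
\overline{U_e}=\bigoplus_{q<k}I^{p,q}=\sum_jF^j\cap W_{j+k-1}.
\end{equation}
The space $U_e$ is stable under the $N_j$. It is therefore independent of the coordinates, and defines a local subsystem $\mathbb U_e\subset\rho^*\HH_\C$ on the complement of $D$ in a polydisk around $e$. The next proposition is a form of the monodromy constraint in \cite{GGR20}; we include a proof.

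\begin{prop}\label{prop:flat}
If $\G_T$ is numerically trivial on $E$, then $U_e$ is stable under $G_b$ for every $e\in E$.
\end{prop}

\begin{proof}
Let $D_1$ be a component of $E$. By (H3), $\G_T|_{D_1}$ is the tensor product of the Griffiths bundles of the variations $\gr^W_a$ on $D_1^\circ$. Applying (H1) to curves in $D_1$, we see that each $\gr^W_a$ has a flat Hodge filtration.

\smallskip\noindent
\textit{Step 1. The subspace \eqref{eqn:Ubar} is flat along $D_1^\circ$.} Let $v$ be a local holomorphic section of $F^j\cap W_a$ on $D_1^\circ$. A derivative of $v$ lies in $F^{j-1}\cap W_a$, and its class in $\gr^W_a$ lies in $F^j$. So the derivative lies in
$$
F^j\cap W_a+F^{j-1}\cap W_{a-1}.
$$
Taking $a=j+k-1$ proves the claim.

\smallskip\noindent
\textit{Step 2. If $e\in D_1$ and $e'\in D_1^\circ$ is near $e$, then $\mathbb U_e=\mathbb U_{e'}$ near $e'$.} Use coordinates at $e$ as in (H2) and (H3). A polarizable variation with flat Hodge filtration has unitary monodromy. So the $N_j$ act trivially on $\gr^W$, where $W=W(N_1)$, and (H3) gives $W(\sum N_j)=W$. Hence $(W,\psi(z))$ is a mixed Hodge structure for all $z\in D_1$ near $e$, with constant Hodge numbers. The subspace
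$$
R(z):=\sum_j\psi^j(z)\cap W_{j+k-1}
$$
therefore depends continuously on $z\in D_1$.

By Step 1, $\exp(\sum_{j\ge2}\frac{\log z_j}{2\pi i}N_j)R(z)$ is a fixed subspace $R$, for all $z\in D_1^\circ$ and all branches of the logarithms. Thus $R$ is stable under the $N_j$, and $R(z)=R$ on $D_1^\circ$. By continuity $\overline{U_e}=R(0)=R=\overline{U_{e'}}$.

\smallskip\noindent
\textit{Step 3. Gluing and descent.} The union of the sets $D_1^\circ$ is dense in $E$. So Step 2 shows that $\mathbb U_e=\mathbb U_{e'}$ near $e'$ for all $e'\in E$ close to $e$. The $\mathbb U_e$ therefore glue to a local subsystem on the complement of $D$ in a neighborhood of $E$. After shrinking $B_b$, we may take this neighborhood to be $\rho^{-1}(B_b)$. The construction is canonical, so the subsystem is Galois invariant and descends to $B_b\sm\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
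For any $e\in E$, Lemma \ref{lem:specialization} and strictness show that $\gr_F^pH^{n-1}(X)$ injects into $\gr^p_FH_e$, which has dimension $h^{p,n-1-p}(X_t)$. Hence (2) and (3) are equivalent.

Assume (1). By Lemma \ref{lem:numerical} and Proposition \ref{prop:flat}, $U_e$ is $G_b$-stable. It is also isotropic: $I^{p,q}$ and $I^{p',q'}$ are orthogonal unless $p+p'=n-1$, and $2k-2<n-1$. Suppose that $\langle u,\delta\rangle\ne0$ for some $u\in U_e$ and some local vanishing cycle $\delta$. The Picard--Lefschetz formula then gives $\delta\in U_e$, contradicting isotropy. Thus $U_e\subset H^{G_b}$, which proves (3).

Assume (3). For $p\le k$, choose a complement $C_p$ to $F^p$ in $H^{n-1}(X,\C)$. Invariant classes define sections of $\oH$ near $E$, and the map
\begin{equation}\label{eqn:trivialization}
C_p\otimes\O\longrightarrow\oH/F^p\oH\simeq(F^{n-p}\oH)^\vee
\end{equation}
is an isomorphism at every point of $E$. Hence $\det F^p\oH$ and $\det F^{n-p}\oH$ are numerically trivial on $E$ for $p\le k$. Since $n\le 2k+1$, these account for all factors of $\G_T$. Lemma \ref{lem:numerical} gives (1).
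\end{proof}

\section{Fourier transform of adjoint forms and minimal exponents}

In this section we pass from the cohomology of $X$ to its singularities.

\begin{thm}\label{thm:fourier}
Suppose that $\oP$ is regular at $b=[X]$, and let $x\in X$ lie outside the base locus of $|K_Y+kL|$. Then $\ta_x(X)\ge k$. If moreover $G_b$ is finite, then $\ta_x(X)>k$.
\end{thm}

Let $P_0\in V$ be an equation of $X$, and fix $\omega\in H^0(Y,K_Y+kL)$. For $P\in V$ with smooth zero locus $X_P$, put
$$
s(P):=\Res\frac{\omega}{P^k}\in F^{n-k}H^{n-1}(X_P,\C),\qquad\Theta(P):=\langle s(P),\overline{s(P)}\rangle.
$$
The class $s(P)$ lies in $F^{n-k}$ by the comparison of the pole order and Hodge filtrations \cite{Gri69}, \cite[II.3.13]{Del70}.

\begin{lem}\label{lem:growth}
If $\oP$ is regular at $b$, then $\Theta$ is in $L^q$ on a neighborhood of $P_0$ for every $q<\infty$. If moreover $G_b$ is finite, then $\Theta$ has a limit at $P_0$.
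\end{lem}

\begin{proof}
Since $\Theta(cP)=|c|^{-2k}\Theta(P)$, we may restrict to an affine hyperplane through $P_0$ that misses the origin. We view this hyperplane as a chart of $B$.

Represent $a\in H^{n-1}(X,\C)$ by a closed form $\xi$ on a neighborhood of $X$ in $Y$. Let $\chi$ be a cutoff function supported there and equal to $1$ near $X$. The residue map is dual to the coboundary $H^{n-1}(X_P)\to H^n_c(Y\sm X_P)$. So for $P$ near $P_0$,
$$
\pm2\pi i\,\langle s(P),a\rangle=\int_Y\frac{\omega}{P^k}\wedge d(\chi\xi).
$$
The integrand vanishes near $X$, so the right side is holomorphic on a full neighborhood of $P_0$. By \eqref{eqn:trivialization} with $p=k$, the section $\rho^*s$ therefore extends holomorphically to $F^{n-k}\oH$ near $E$.

In coordinates at $e\in E$, this means that $\rho^*s=\exp(\sum\frac{\log z_j}{2\pi i}N_j)v(z)$ with $v$ holomorphic. Thus $\rho^*\Theta$ is a polynomial in the $\log|z_j|$ with bounded coefficients. Let $h\ne0$ be a holomorphic function on $B_b$ vanishing on $\Delta$. Then $\rho^*h$ is divisible by $z_1\cdots z_l$. Since $E$ is compact, we get
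$$
|\Theta|\le C\big(1+\big|\log|h|\big|\big)^C
$$
near $b$, for some constant $C$. The right side is locally in every $L^q$ with $q<\infty$.

If $G_b$ is finite, all $N_j$ vanish. Then $\rho^*\HH$ extends across $D$ near $E$, and $\rho^*\Theta$ is continuous there. As at the start of the proof of Proposition \ref{prop:flat}, the Hodge filtration is flat along each component of $E$. The section $\rho^*s|_E$ of $F^{n-k}$ is determined by its pairings with $C_k$, which are constant. So it is flat, and $\rho^*\Theta$ is locally constant on $E$. The Galois group preserves $\rho^*\Theta$ and permutes the connected components of $E$ transitively. Hence $\rho^*\Theta$ is constant on $E$, and $\Theta$ has a limit at $b$.
\end{proof}

Let $\widehat Y\subset V^\vee\sm\{0\}$ be the punctured affine cone over $Y$, a closed submanifold of dimension $n+1$. Choose local coordinates $x_1,\dots,x_n$ on $Y$ and a local frame of $L$. In these, $P\in V$ is a function $p(x)$, and $\omega=g(x)\,dx_1\wedge\dots\wedge dx_n$. We get coordinates $(x,u)$ on $\widehat Y$, with $u\in\C^*$, in which the linear function $P$ on $V^\vee$ equals $u\,p(x)$.

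The holomorphic form $u^{k-1}g\,dx_1\wedge\dots\wedge dx_n\wedge du$ is independent of these choices. So
$$
\nu:=|u|^{2k-2}|g(x)|^2\,d\mu(x)\,d\mu(u)
$$
is a well defined measure on $V^\vee$. It is finite on bounded sets, and $\int\phi(y/R)\,d\nu=R^{2k}\int\phi\,d\nu$ for $R>0$. In particular it is tempered. Denote its Fourier transform, a tempered distribution on $V$, by
$$
\widehat\nu(P)=\int e^{i\re P(y)}\,d\nu(y).
$$

\begin{prop}\label{prop:transform}
The distribution $\widehat\nu$ is a locally square integrable function. It equals $c\,\Theta$ almost everywhere, for a constant $c\neq0$ depending only on $n$.
\end{prop}

\begin{proof}
Choose a real $\chi\in C_c^\infty(V^\vee)$ equal to $1$ near $0$, and put
$$
I_R(P):=\int e^{i\re P(y)}\chi(y/R)\,d\nu(y).
$$
Then $I_R\to\widehat\nu$ as distributions when $R\to\infty$. We show that $I_{2^j}$ converges in $L^2_{\rm loc}$, and that $I_R(P)\to c\,\Theta(P)$ whenever $X_P$ is smooth.

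\smallskip\noindent
\textit{Step 1. Convergence in $L^2_{\rm loc}$.} We use the classical mean square estimate for Fourier transforms of densities on submanifolds (cf.\ \cite{AH76}). Set $\nu_1:=(\chi(y)-\chi(2y))\nu$. By homogeneity,
$$
I_R(P)-I_{R/2}(P)=R^{2k}\,\widehat{\nu_1}(RP).
$$
The measure $\nu_1$ is a smooth compactly supported density on $\widehat Y$. So $|\nu_1|$ gives mass $O(\epsilon^{2n+2})$ to balls of radius $\epsilon$, uniformly in the center. With dual Hermitian norms on $V$ and $V^\vee$, we obtain
$$
\int_V|\widehat{\nu_1}(RP)|^2e^{-|P|^2}d\mu(P)=C\iint e^{-R^2|y-y'|^2/4}\,d\nu_1(y)\,d\nu_1(y')=O(R^{-2n-2}).
$$
Thus $I_{2^j}-I_{2^{j-1}}$ has norm $O(2^{(2k-n-1)j})$ in $L^2(e^{-|P|^2}d\mu)$. These norms are summable because $2k\le n$.

\smallskip\noindent
\textit{Step 2. The pointwise limit.} Let $X_P$ be smooth. Choose a partition of unity on $Y$ subordinate to charts, with frames of $L$, in which $p=1$ or $p=x_1$. For a member $\varphi$ of the partition put $\phi:=\varphi|g|^2$. Its contribution to $I_R(P)$ is
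$$
\iint e^{i\re(up(x))}\,|u|^{2k-2}\,\chi\big(u\,y(x)/R\big)\,\phi(x)\,d\mu(x)\,d\mu(u),
$$
where $y(x)\in\widehat Y$ has coordinates $(x,1)$.

If $p=1$, the integral in $u$ is $R^{2k}$ times the Fourier transform at $R$ of the test function $v\mapsto|v|^{2k-2}\chi(vy(x))$. It tends to $0$ uniformly in $x$.

If $p=x_1$, note that the functions $x\mapsto\chi(vy(x))\phi(x)$, for $v\in\C$, form a bounded set in $C_c^\infty$. So the integral in $x$ decays rapidly in $u$, uniformly in $R$. By dominated convergence and Fourier inversion, the contribution tends to
\begin{equation}\label{eqn:local limit}
(2\pi)^2(-4)^{k-1}\int_{x_1=0}(\partial_{x_1}\partial_{\bar x_1})^{k-1}\phi\,d\mu.
\end{equation}

\smallskip\noindent
\textit{Step 3. Identification of the limit.} Fix a Hermitian metric on $L$. Call a form \emph{semi-meromorphic} if it is locally a smooth form divided by a power of $p$. For semi-meromorphic $n$-forms $\eta,\eta'$ set
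$$
\mathcal R(\eta,\eta'):=\Res_{\lambda=0}\int_Y\|P\|^{2\lambda}\,\eta\wedge\overline{\eta'}.
$$
Since $X_P$ is smooth, integrals of this kind continue meromorphically from $\re\lambda\gg0$ with at most simple poles. Taylor expansion in $x_1,\bar x_1$ gives
$$
\Res_{\lambda=0}\int|x_1|^{2\lambda-2k}\phi\,d\mu=\frac{\pi}{((k-1)!)^2}\int_{x_1=0}(\partial_{x_1}\partial_{\bar x_1})^{k-1}\phi\,d\mu.
$$
Comparing with \eqref{eqn:local limit}, we see that $\lim I_R(P)$ is a nonzero universal multiple of $\mathcal R(\eta,\eta)$ for $\eta=\omega/P^k$.

If $\xi$ is a semi-meromorphic $(n-1)$-form and $\eta'$ is closed, Stokes' theorem gives
$$
\int_Y\|P\|^{2\lambda}d\xi\wedge\overline{\eta'}=-\lambda\int_Y\|P\|^{2\lambda}\,d\log\|P\|^2\wedge\xi\wedge\overline{\eta'}.
$$
The right side has no pole at $0$. Hence $\mathcal R(d\xi,\eta')=0$, and likewise $\mathcal R(\eta',d\xi)=0$.

By Leray's reduction of poles \cite{Ler59}, we can write $\eta=\eta_1+d\xi$ with $\xi$ semi-meromorphic and $\eta_1$ locally of the form $\frac{dx_1}{x_1}\wedge a+a'$. Here $a,a'$ are smooth, and the forms $a|_{X_P}$ glue to a representative of $s(P)$. The terms involving $a'$ contribute no pole at $\lambda=0$. Therefore
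$$
\mathcal R(\eta,\eta)=\mathcal R(\eta_1,\eta_1)=\pm2\pi i\int_{X_P}a\wedge\overline a=\pm2\pi i\,\Theta(P),
$$
with a sign depending only on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
We may assume that $X$ is singular at $x$. Choose $\omega$ with $\omega(x)\ne0$, and a small chart $\Omega$ around $x$ on which $g$ has no zero. Let $f$ be the function representing $P_0$ on $\Omega$. Fix $\varphi\in C_c^\infty(\Omega)$ and a nonzero radial function $\beta\ge0$ in $C_c^\infty(\C^*)$. The function $\varphi\,|g|^{-2}\beta(u)$ on $\widehat Y$ is the restriction of some $\Psi\in C_c^\infty(V^\vee\sm\{0\})$. Define
$$
J(R):=\int e^{i\re P_0(y)}\,\Psi(y/R)\,d\nu(y).
$$

We first estimate $J(R)$ as $R\to\infty$. Write $\Psi(y)=\int_Ve^{i\re P(y)}K(P)\,d\mu(P)$, where $K$ is a Schwartz function with $\int K=\Psi(0)=0$. Then $J(R)$ is the value of the distribution $\widehat\nu$ on
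$$
K_R(P):=R^{2N+2}K\big(R(P-P_0)\big).
$$
Let $\chi$ be a cutoff function with small support, equal to $1$ near $P_0$. Then $(1-\chi)K_R\to0$ in the Schwartz space, and Proposition \ref{prop:transform} gives
$$
J(R)=c\int_V\chi\,\Theta\,K_R\,d\mu+o(1).
$$
By Lemma \ref{lem:growth} and H\"older's inequality, $J(R)=O(R^{(2N+2)/q})$ for every finite $q>1$. Thus
\begin{equation}\label{eqn:decay}
J(R)=O(R^\epsilon)\quad\text{for every }\epsilon>0.
\end{equation}
If $G_b$ is finite, then $\Theta$ has a limit at $P_0$, and $\int K=0$ gives $J(R)\to0$.

Next we compute the Mellin transform of $J$. In the coordinates on $\widehat Y$,
$$
J(R)=R^{2k}\int_\Omega\theta(R|f|)\,\varphi\,d\mu,\qquad\theta(|v|):=\int_\C e^{i\re(uv)}\beta(u)|u|^{2k-2}\,d\mu(u).
$$
The function $\theta$ is bounded and rapidly decreasing. For $0<\re z<1$, the Fourier transform of $|v|^{2z-2}$ on $\C$ is $\pi4^z\frac{\Gamma(z)}{\Gamma(1-z)}|u|^{-2z}$. Hence
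$$
\int_0^\infty\theta(t)\,t^{2z-1}dt=\frac{\gamma(z)}{\Gamma(1-z)},\qquad\gamma(z):=2^{2z-1}\Gamma(z)\int_\C\beta(u)|u|^{2k-2-2z}\,d\mu(u).
$$
The function $\gamma$ is holomorphic for $\re z>0$ and positive for real $z>0$. For small $\re z>0$, Fubini's theorem gives
\begin{equation}\label{eqn:mellin}
\int_0^\infty J(R)\,R^{2z-2k-1}\,dR=\gamma(z)\,\wt Z_f(\varphi;-z).
\end{equation}

We have $J(R)=O(R^{2k})$ as $R\to0$. Together with \eqref{eqn:decay}, this shows that the left side of \eqref{eqn:mellin} is holomorphic for $0<\re z<k$. So $\wt Z_f(\varphi;\lambda)$ has no pole in the interval $(-k,0)$. As $\varphi$ is arbitrary, Theorem \ref{thm:DLY} gives $\ta_x(f)\ge k$.

If $J(R)\to0$, the left side of \eqref{eqn:mellin} is $o(\frac1{k-z})$ as $z\uparrow k$. Then $-k$ is not a pole either, and $\ta_x(f)>k$.
\end{proof}

\section{Isolated singular points}

At an isolated singular point no adjoint form is needed. Let $f$ have an isolated singularity at $0\in\C^n$, with Milnor fiber $M_f$. The multiplicity of $\alpha$ as a \emph{spectral number} of $f$ is
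$$
\dim\gr_F^{\lfloor n-\alpha\rfloor}H^{n-1}(M_f,\C)_{e^{-2\pi i\alpha}}.
$$
The spectrum is symmetric under $\alpha\mapsto n-\alpha$, and its least element is $\ta_0(f)$ \cite{Ste77, Sai16}.

\begin{lem}\label{lem:gap}
If the singularity is not a node and $\alpha=\ta_0(f)$, then $f$ has a spectral number in the open interval $(\alpha,\alpha+1)$.
\end{lem}

\begin{proof}
Consider the $\D$-module $\O[\partial_t,\partial_t^{-1}]\delta_f$, in which $\partial_{x_i}\delta_f=-\frac{\partial f}{\partial x_i}\partial_t\delta_f$. It has the filtration $F_p=\bigoplus_{j\le p}\O\partial_t^j\delta_f$, and the microlocal $V$-filtration $\wt V$ by $\D$-submodules. We use the following properties \cite{Sai94}, \cite[Section 1]{Sai16}, \cite[Section 1.1]{MSS20}.
\begin{enumerate}[(i)]
\item $\partial_t^j$ maps $F_p\wt V^\beta$ isomorphically onto $F_{p+j}\wt V^{\beta-j}$.
\item $\delta_f\in\wt V^\alpha\sm\wt V^{>\alpha}$.
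\item $(\gr_{\wt V}^\beta,F)$ is, up to a shift of $F$, the direct image from the origin of $H^{n-1}(M_f,\C)_{e^{-2\pi i\beta}}$. In particular, the maximal ideal $\mathfrak m$ sends $F_p\gr^\beta_{\wt V}$ into $F_{p-1}\gr^\beta_{\wt V}$. The shift is such that $F_0\gr_{\wt V}^\beta\ne0$ only if $\beta-j$ is a spectral number for some integer $j\ge0$.
\end{enumerate}
By (i) and (ii), we have $F_{-j}\subset\wt V^{\alpha+j}$. Since the Hessian is degenerate, we can choose coordinates with $f_1:=\partial f/\partial x_1\in\mathfrak m^2$.

Suppose that the lemma fails. The class of $x_1\delta_f$ in $\gr^\alpha_{\wt V}$ lies in $F_{-1}\gr_{\wt V}^\alpha=0$. By (iii), also $F_0\gr^\beta_{\wt V}=0$ for $\alpha<\beta<\alpha+1$. Hence $x_1\delta_f\in\wt V^{\alpha+1}$. The class of $f_1x_1\delta_f$ in $\gr_{\wt V}^{\alpha+1}$ then lies in $F_{-2}\gr_{\wt V}^{\alpha+1}=0$. Therefore
$$
\delta_f=\partial_{x_1}(x_1\delta_f)+\partial_t(f_1x_1\delta_f)\in\wt V^{>\alpha},
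$$
contradicting (ii).
\end{proof}

\begin{prop}\label{prop:isolated}
If $X$ satisfies \eqref{eqn:hodge} and $x$ is an isolated point of $\Sing(X)$, then $\ta_x(X)\ge k$.
\end{prop}

\begin{proof}
Choose a general $Q\in V$, so that $Q(x)\ne0$, and put $f:=P_0/Q$ near $x$. Let $H_{\lim}$ be the limiting mixed Hodge structure of the pencil $P_0-tQ$ at $t=0$. By Lemma \ref{lem:specialization} and \eqref{eqn:hodge}, the space $\gr_F^pH_{\lim}$ comes from invariant classes for $p<k$. So the non-unipotent part $(H_{\lim})_{\ne1}$ has $\gr_F^p=0$ for $p<k$.

The non-unipotent part of the nearby cycles is supported on $\Sing(X)$, in which $x$ is isolated. Hence $H^{n-1}(M_f)_{\ne1}$ is a direct summand of the mixed Hodge structure $(H_{\lim})_{\ne1}$ \cite[Theorem 2.14]{Sai90}. It follows that $f$ has no non-integral spectral number $>n-k$. By symmetry, it has none $<k$.

If $\ta_x(f)<k$, then $\ta_x(f)$ is thus an integer $\le k-1$, and $x$ is not a node. Lemma \ref{lem:gap} then produces a non-integral spectral number $<k$, a contradiction.
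\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
There is nothing to prove if $X$ is smooth. Otherwise the equivalence is Theorem \ref{thm:criterion}, and the last assertion follows from Theorem \ref{thm:fourier} and Proposition \ref{prop:isolated}.

Suppose that $\ta(X)\ge k$, so that $X$ is $(k-1)$-Du Bois. Then $\gr_F^pH^{p+q}(X,\C)=H^q(X,\Omega_X^p)$ for $p<k$. For the universal member $f:\X\to B$ and $p<k$, the sheaves $R^qf_*\Omega^p_{\X/B}$ are locally free near $b$ and commute with base change \cite[Theorem 1.2]{FL24}. This gives \eqref{eqn:hodge}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We return to the setting of Theorem \ref{thm:main} and use the Cayley trick (see, for example, \cite{Ter90}). Let $\varpi:Y=\P(\bigoplus A^{d_i})\to S$ be the bundle of rank one quotients, and let $L=\O_Y(1)$. Then $L$ is very ample and $H^0(Y,L)=V$. We have
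$$
n=w+2r-1,\qquad k=r+m,\qquad\text{where }m:=\lfloor\tfrac{w-1}{2}\rfloor.
$$
The element $\sigma=(f_1,\dots,f_r)$ defines the divisor $X_\sigma=\{\sum y_if_i=0\}\subset Y$. It is smooth exactly when $Z_\sigma$ is smooth of dimension $w$.

The map $Y\sm X_\sigma\to S\sm Z_\sigma$ is an $\mathbb A^{r-1}$-bundle, so $H^n_c(Y\sm X_\sigma)\simeq H_c^{w+1}(S\sm Z_\sigma)(1-r)$. Taking the parts of weight $n-1$ over the smooth members gives an isomorphism of rational variations
$$
H^{n-1}(X_\sigma)/H^{n-1}(Y)\simeq\big(H^w(Z_\sigma)/H^w(S)\big)(1-r).
$$
By the remark after Lemma \ref{lem:numerical}, the period maps of the $X_\sigma$ and of the $Z_\sigma$ have the same domain of definition. Their local monodromy groups also agree.

\begin{lem}\label{lem:classification}
We have $\ta(X_\sigma)\ge k$ if and only if $Z_\sigma$ has pure dimension $w$ and has only the singularities listed in Theorem \ref{thm:main}. We have $\ta(X_\sigma)>k$ if and only if $Z_\sigma$ is as in Corollary \ref{cor:interior}.
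\end{lem}

\begin{proof}
The divisor $X_\sigma$ is smooth over $S\sm Z_\sigma$. Consider a point of $Z_\sigma$ of embedding dimension $w+c$. After changing the local frame, we may assume that $f_{c+1},\dots,f_r$ are part of a coordinate system, and that $f_1,\dots,f_c$ are functions of order $\ge2$ in the remaining coordinates $x_1,\dots,x_{w+c}$.

The singular points of $X_\sigma$ over this point form the subspace $\P^{c-1}=\{y_{c+1}=\dots=y_r=0\}$. Assume that $c\ge1$, and put $g:=\sum_{i\le c}y_if_i$. At each of these points, additivity gives
$$
\ta(X_\sigma)=\ta(g)+r-c,
$$
with the convention $\ta(0)=0$. So we must decide when $\ta(g)\ge m+c$ along $\{0\}\times\P^{c-1}$. Give weight $\frac12$ to the $x_i$ and weight $0$ to the other coordinates. By \eqref{eqn:weight}, $\ta(g)\le\frac{w+c}{2}$. Thus the condition forces $c\le w-2m$, which is $1$ for odd $w$ and $2$ for even $w$.

If $c=1$, the condition reads $\ta_0(f_1)\ge\lfloor\frac{w+1}{2}\rfloor$ for a function of $w+1$ variables. Both assertions follow at this point from Lemma \ref{lem:park} and the remark after it.

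Let $c=2$ and let $w$ be even. Now $m+c=\frac{w+2}{2}$, so strict inequality is impossible. Let $q_1,q_2$ be the quadratic parts of $f_1,f_2$. Near a given point of $\P^1$ we may write $g=f_1+yf_2$ with $y=0$ at that point. Diagonalizing $q_1+yq_2$ over $\C\{y\}$, we get
$$
g\equiv\sum_{i=1}^{w+2}y^{a_i}x_i^2\mod(x_1,\dots,x_{w+2})^3.
$$
Here $a_i\in\Z_{\ge0}\cup\{\infty\}$, and $a:=\sum a_i$ is the vanishing order of $\det(q_1+yq_2)$.

If $a\ge3$, choose integers $0\le a_i'\le a_i$ with sum $3$. For small $\epsilon>0$, give $y$ weight $\epsilon$ and $x_i$ weight $\frac{1-a_i'\epsilon}{2}$. Then \eqref{eqn:weight} gives $\ta(g)\le\frac{w+2}{2}-\frac\epsilon2$.

If $a\le2$, the family $t^{-2}g(tx,y)$ degenerates $g$ to $\sum y^{a_i}x_i^2$. This is a sum of squares, or is obtained by adding squares to one of
$$
yx_1^2,\qquad y^2x_1^2,\qquad y(x_1^2+x_2^2).
$$
These three functions have minimal exponents $\frac12$, $\frac12$, and $1$. In every case the limit has minimal exponent $\frac{w+2}{2}$, so $\ta(g)\ge\frac{w+2}{2}$ by semicontinuity.

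Thus the condition holds along all of $\P^1$ exactly when $q_1,q_2$ are as in the definition of pencil type. In that case $q_1,q_2$ are not proportional, and a general member of their pencil is irreducible. So they form a regular sequence, and $Z_\sigma$ has dimension $w$ at the point.
\end{proof}

When $Z_\sigma$ has pure dimension $w$, the inequality $\ta(X_\sigma)\ge r+m$ is equivalent to $Z_\sigma$ being $m$-Du Bois \cite{CDMO24}, \cite[Theorem F]{MP22}. The proof above is local, so it justifies the description of the singularities given in the introduction.

\begin{lem}\label{lem:adjoint}
Outside cases (a) and (b) of Theorem \ref{thm:main}, the bundle $K_Y+kL$ is globally generated.
\end{lem}

\begin{proof}
Put $\tau:=\sum d_i+md_1$. Then
$$
K_Y+kL=m(L-d_1\varpi^*A)+\varpi^*(K_S+\tau A).
$$
The bundle $L-d_1\varpi^*A$ is globally generated, so it suffices to treat $K_S+\tau A$.

Let $s=\dim S\ge2$. By Sommese and Van de Ven \cite{SV87}, $K_S+(s-1)A$ is globally generated unless $(S,A)$ is $(\P^s,\O(1))$, $(\P^2,\O(2))$, a quadric, or a scroll over a curve. In the last three cases $K_S+sA$ is globally generated. Indeed, it is respectively $\O(1)$, trivial, or the pullback of $K_C+\det\mathcal F$ for the scroll $\P(\mathcal F)\to C$, where $\deg\mathcal F\ge2$. Finally, $K_S+(s+1)A$ is globally generated in all cases. Now
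$$
\tau-s=\sum_{i=1}^r(d_i-1)+m(d_1-2)-(w-2m)\ge-1.
$$
The value $-1$ occurs only for multidegree $(2)$ with $w$ even; then $s$ is odd, which excludes $(\P^2,\O(2))$. The value $0$ occurs only for multidegree $(2)$ with $w$ odd, $(3)$ with $w=2$, and $(2,2)$ with $w$ even. So every exception falls under (a) or (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Outside cases (a) and (b), Theorem \ref{thm:general} and Lemma \ref{lem:adjoint} show that $\oP$ is regular at $[\sigma]$ if and only if $\ta(X_\sigma)\ge k$. Lemma \ref{lem:classification} turns this into the stated description. In particular, $\oP$ is not regular at $\sigma=(h^{d_1},0,\dots,0)$ for $0\neq h\in H^0(S,A)$. So it is not constant.

In cases (a) and (b), the group $H^w(Z_\sigma)$ of a smooth member is zero or of type $(\frac w2,\frac w2)$, so $\oP$ is constant. This is classical for quadrics, cubic surfaces, and even-dimensional intersections of two quadrics. If $S$ is a scroll over $C$, then $Z_\sigma\to C$ is a quadric fibration. The cohomology of its fibers is of Tate type and vanishes in odd degrees. Since $w$ is even, the Leray spectral sequence builds $H^w(Z_\sigma)$ from $H^0(C,R^w)$ and $H^2(C,R^{w-2})$, which are of Tate type.
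\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GIT}]
The linearly independent tuples form an open subset of $|V|$, which is a Zariski locally trivial bundle over the Grassmannian. So Theorem \ref{thm:main} describes the domain of definition of the period map on the Grassmannian.

Embed $\BB$ in a projective space. The period map is given by sections $\tau_0,\dots,\tau_a$ of a positive power of the Pl\"ucker bundle with no common divisor, and its indeterminacy locus is their common zero locus. This tuple is unique up to a scalar. The period map is invariant and $SL(w+r+1)$ has no nontrivial characters, so each $\tau_i$ is invariant. Hence every point of the domain of definition is semistable, and the map on the quotient is regular at its class. The converse follows by composing with the quotient morphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:interior}]
Suppose that $\oP$ is regular at $b=[\sigma]$ with value in $\M$. Since $\Gamma$ acts properly discontinuously on $\D$, the group $G_b$ fixes a point of $\D$ and is finite. Theorem \ref{thm:fourier} and Lemma \ref{lem:adjoint} give $\ta(X_\sigma)>k$, and Lemma \ref{lem:classification} applies.

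Conversely, suppose that $w$ is even and $Z_\sigma$ has ADE singularities. Then $n$ is odd and $X_\sigma$ has ADE singularities. The local vanishing cycles lie in the orthogonal sum of their Milnor lattices, which is definite. So $G_b$ is finite. By \cite[Theorem 9.5]{Gri70}, the period map has a limit in $\Gamma\backslash\D$ along a general arc through $b$. Since $\oP$ is regular at $b$, this limit is $\oP(b)$.
\end{proof}

\section{Hyperplane sections and the cuspidal locus}

We first show that the dichotomy of Theorem \ref{thm:main} does not extend to degree $1$.

\begin{ex}\label{ex:blowup}
Let $n\ge3$ and $d\ge4$. Let $Y$ be the blow-up of $\P^n$ at a point $o$, with exceptional divisor $E_o$, and let $L=\O(d)-E_o$. This bundle is very ample, and $|L|$ is the space of degree $d$ hypersurfaces through $o$. The period map of $|L|$ is not constant, since every hypersurface can be moved to pass through $o$.

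Let $X'\subset\P^n$ have degree $d$ and be singular only at $o$, with a node if $n\ge4$ and an ordinary triple point if $n=3$. Then $\ta(X')\ge k$, so $X'$ satisfies \eqref{eqn:hodge}. The corresponding member $X\in|L|$ is the strict transform plus $E_o$ if $n\ge4$, and plus $2E_o$ if $n=3$. Its minimal exponent is $1$ and $\frac12$ respectively. In both cases $\ta(X)<k$.

The map $X\to X'$ contracts only a projective space, and the cohomology of $X$ surjects onto the cohomology of that space. So the map induces an isomorphism on $\gr_F^pH^{n-1}$ for $p<k$. The same holds for a general member of $|L|$. Hence $X$ satisfies \eqref{eqn:hodge}, and $\oP$ is regular at $[X]$.
\end{ex}

We now prove Theorem \ref{thm:even}, in the notation of Section \ref{sec:setup}. We may assume that $\Delta\ne\emptyset$. The conormal variety
$$
\mathcal C:=\{(x,t)\in Y\times B\mid x\in\Sing(X_t)\}
$$
is smooth and irreducible of dimension $N-1$. If $\Delta$ is a hypersurface, the projection $\pi:\mathcal C\to\Delta$ is birational and factors through the normalization $\Delta'$ of $\Delta$. In this case the determinant of the Hessian cuts out an effective divisor
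$$
\mathrm{Hess}\sim(2K_Y+nL)|_{\mathcal C}+n\,\pi^*\O_B(1).
$$
Its points are the pairs $(x,t)$ such that $x$ is not a node of $X_t$.

\begin{prop}\label{prop:even}
Let $n$ be even and let $\Delta$ be a hypersurface. For $b\in\Delta$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\oP$ is regular at $b$;
\item $b$ does not lie in the cuspidal locus;
\item any two local vanishing cycles at $b$ are orthogonal.
\end{enumerate}
\end{prop}

\begin{proof}
The domain of definition is open. So (1) implies (2) by Theorem \ref{thm:general} and Lemma \ref{lem:park}.

Assume (2). We adapt Fulton's connectedness argument for complements of nodal curves \cite{Ful80}. Let $B_1\subset\Delta$ be the locus where $\pi$ has positive-dimensional fibers; then $\dim B_1\le N-3$. Over $B_b\sm B_1$ all members are smooth or nodal, and $\mathcal C=\Delta'$.

Fix an integer $\ell\ge3$. Let $B'$ be the normalization of $B$ in the Galois cover trivializing $\HH/\ell\HH$, and put $\Sigma:=B'\times_B\Delta'$. A lift $t_0'\in B'$ of the base point identifies all fibers of the pulled back local system with $H_\Z/\ell$, where $H_\Z$ is the fiber of $\HH$ at $t_0$.

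A point of $\Sigma$ over $t\in B_b\sm B_1$ consists of a point $t'\in B'$ and a node of $X_t$. The vanishing cycles of the nodes of $X_t$ are pairwise orthogonal, and the cup product is alternating. So the local monodromy at $t$ fixes each of them. Since $B'$ is normal, small neighborhoods of $t'$ remain connected after removing the preimage of $\Delta$. The vanishing cycle of the chosen node therefore gives a well defined element of $(H_\Z/\ell)/\{\pm1\}$. This defines a locally constant function $v$ on the part of $\Sigma$ over $B_b\sm B_1$.

Let $\delta$ be a local vanishing cycle at $b$. It belongs to a local branch of $\Delta$, that is, to a point $y\in\Delta'$ over $b$. Let $b'\in B'$ be the point over $b$ in the same component of the preimage of $B_b$ as $t'_0$. The germ of $\Sigma$ at $(b',y)$ is cut out by $N$ equations in the normal germ $B'\times\Delta'$ of dimension $2N-1$. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, it cannot be disconnected by removing a closed analytic subset of dimension $<N-2$. Hence $v$ is constant on this germ away from $B_1$.

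For $\gamma\in G_b$, the cycles $\delta$ and $\gamma\delta$ come from two paths to the same point of the branch. Lifting both paths from $t_0'$ shows that their classes are values of $v$ on this germ. So $\gamma\delta\equiv\pm\delta$ modulo $\ell$. As $\ell$ is arbitrary, $\gamma\delta=\pm\delta$. A Picard--Lefschetz transformation is unipotent for even $n$, so it must fix $\delta$. This proves (3).

Assume (3), and let $\Lambda\subset H$ be the span of the local vanishing cycles. By Lemma \ref{lem:specialization},
$$
\Lambda\subset\Lambda^\perp=H^{G_b}=H^{n-1}(X,\C).
$$
Let $\delta\ne0$ be a local vanishing cycle. Lift to $T$ a sequence of general points of its branch tending to $b$, and let $e\in E$ be a limit point. One of the operators $N_j$ at $e$ is then a nonzero multiple of $\langle\,\cdot\,,\delta\rangle\delta$. Its image is a rank one mixed Hodge substructure of $H_e$, say of type $(a,a)$. The quotient $H_e/\delta^\perp$ has type $(n-1-a,n-1-a)$. Since $N_j$ has type $(-1,-1)$, we get $a=k-1$.

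As specialization is an injective morphism, $\delta$ lies in $I^{k-1,k-1}$ of $H^{n-1}(X)$. Hence $\Lambda\cap F^kH_e=0$ for every $e\in E$. We have $(F^k)^\perp=F^k$, because $n=2k$. Taking orthogonal complements gives $H^{G_b}+F^kH_e=H$, and Theorem \ref{thm:criterion} yields (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Suppose first that $n$ is even and $\Delta$ has codimension $c\ge2$. Then all local monodromy groups are trivial, so $\oP$ is everywhere regular by Theorem \ref{thm:criterion}. No fiber of $\pi$ has an isolated point, so the cuspidal locus is empty. This proves (1) in this case. By Ein \cite[Section 2]{Ein86}, $Y$ contains a line on which $K_Y$ has degree $-\frac{n+c+1}{2}$. So $K_Y+kL$ is not nef, and (2) is vacuous.

Now let $n$ be even and $\Delta$ a hypersurface. Proposition \ref{prop:even} identifies the indeterminacy locus with the cuspidal locus. The latter is the closure of the image of the part of $\mathrm{Hess}$ where $\pi$ is quasi-finite. So it is empty or of pure dimension $N-2$, which proves (1).

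In particular, over the domain of definition of $\oP$, the divisor $\mathrm{Hess}$ is exceptional for $\mathcal C\to\Delta'$. If $K_Y+kL$ is nef, then $\mathrm{Hess}$ is also nef over $\Delta'$. By the negativity lemma \cite[Lemma 3.39]{KM98}, it vanishes over the domain of definition. All members there are thus smooth or nodal. Together with Theorem \ref{thm:general}, this proves (2) for even $n$.

Finally, let $n=3$ and let $K_Y+L$ be nef. Suppose that $\alpha:=\ta(X)<1$. Let $Z$ be a minimal log canonical center of $(Y,\alpha X)$, so that $\ta_x(X)=\alpha$ for all $x\in Z$. By subadjunction \cite{FG12}, $Z$ is normal and $(K_Y+\alpha X)|_Z\sim_\Q K_Z+\Delta_Z$ for a klt pair $(Z,\Delta_Z)$. The Cartier divisor $(K_Y+L)|_Z$ is nef, and subtracting $K_Z+\Delta_Z$ from it leaves an ample class. Since $\dim Z\le2$, it has a nonzero section by Kawamata's effective non-vanishing theorem \cite[Theorem 3.1]{Kaw00}.

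This section extends to $Y$, because $H^1(Y,\mathcal I_Z\otimes\O_Y(K_Y+L))=0$ by the vanishing theorem for log canonical centers \cite[Theorem 11.1]{Fuj11}. So some point of $Z$ lies outside the base locus of $|K_Y+L|$. By Theorem \ref{thm:fourier}, $\oP$ is not regular at $[X]$. The converse is again part of Theorem \ref{thm:general}.
\end{proof}

\end{document}
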